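# Control Capacity via Power Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The control capacity of Ranade and Sahai measures how fast a controller can contract the state of a scalar system whose actuator has a random gain. Their main theorem gives a single-letter formula for this capacity and identifies it as the threshold for stabilizability. We give a short proof of that theorem, of its strong converse, and of the limits that connect its three versions.

One inequality for power means covers the logarithmic, $\eta$-th moment and zero-error senses of stability, with or without additive Gaussian noise. The inequality remains valid at negative orders, where it yields the strong converse through Markov's inequality. No martingale argument or variance estimate is needed. The conclusion is also stronger: above capacity, the probability that the state lies in a given bounded set decays exponentially.

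## I. Introduction

The capacity of a communication channel is defined by an optimization over arbitrarily long codes. Yet it can be computed from one channel use, and it marks a sharp threshold between success and failure. Ranade and Sahai [1] showed that an unreliable actuator has a capacity with the same two properties.

Their proof treats three senses of stability separately, each with its own one-step lemma and induction. The strong converse then requires a uniform variance estimate and a martingale decomposition. Passing from small moments to the logarithm requires a further estimate that locates the optimal feedback gain. We show that all of these results follow from two lemmas about a single function of the moment order.

### A. Main results

The system is

$$
X[n+1]=a\big(X[n]+B[n]U[n]\big)+W[n],\qquad Y[n]=X[n]+V[n], \tag{1}
$$

where the gains $B[n]$ are i.i.d. copies of a real random variable $B$, and $V[n]$, $W[n]$ are Gaussian noise. Write $\|Z\|_\eta=(\mathbb E|Z|^\eta)^{1/\eta}$, with the geometric mean at $\eta=0$ and the essential supremum at $\eta=\infty$. Put

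$$
\rho_\eta=\inf_{d\in\mathbb R}\|1+dB\|_\eta . \tag{2}
$$

The main theorem of [1] says that the $\eta$-th moment control capacity is $C_\eta=-\log\rho_\eta$, and that the system is stabilizable if $C_\eta>\log|a|$ and only if $C_\eta\ge\log|a|$. We prove it as Theorem III.1 without additive noise and as Theorem VI.1 with it. Theorems IV.1 and IV.2 give the limits in $\eta$ and the strong converse, and Theorem VII.1 adds side information.

Every converse comes from Lemma III.2, which says that under any strategy

$$
\|X[n]\|_\eta\ \ge\ c\,(|a|\rho_\eta)^n\qquad\text{for all }-\tfrac12\le\eta\le\infty .
$$

The other ingredient, Lemma IV.3, is the continuity of $\rho_\eta$ at $\eta=0$ and $\eta=\infty$. Three observations account for the savings.

1. The induction need not divide by the state. It therefore needs no proof that the state avoids zero, and it is the same at every order. It also absorbs the additive noise into the initial condition. This gives the converse for (1) itself, which [1] states in its introduction and proves in the noiseless case.
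2. A lower bound on a mean of negative order is already a tail bound. The strong converse is thus the ordinary converse at an order slightly below zero.
3. The limit $\eta\downarrow0$ is an infimum, so it commutes with the infimum in (2). No uniformity in $d$ is needed there.

### B. Previous work

*1) Control over actuation channels.* The second-moment threshold goes back to the uncertainty threshold principle [2]; see also Elia [3]. The definitions and theorems treated here are those of [1], and all references to that paper are to its arXiv version. We keep its reduction to a one-step optimization, its linear strategies, its tail estimate for $|1+dB|$, and its use of Minkowski's inequality for additive noise. These are proved again below. One-step optimality for power and logarithmic objectives is also familiar in portfolio theory [4]. Ding, Peres, Ranade and Zhai [5] prove a strong converse for the different problem of multiplicative observation noise by bounding conditional densities.

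*2) Strong converses in information theory.* Arimoto [6] obtained the strong converse for channel coding by moving a Rényi-type parameter past its Shannon value. Polyanskiy and Verdú [7] extended this method to feedback. Section IV carries that idea over to control capacity. Its compactness step is the standard argument behind Dini's theorem; see [8, Cor. A.2] for a general form.

*3) Moments and stochastic stability.* Negative moments as a test for instability, and the relation between small moments and sample growth, are classical for systems without a controller [9], [10]. Here the bounds must hold uniformly over all strategies. Our treatment of noise in effect reveals it to the controller in advance, as in anticipative control [11].

### C. Outline

Section II gives the definitions. Section III proves the capacity formula and the threshold, and Section IV proves the limits and the strong converse. Section V evaluates the formula. Sections VI and VII treat additive noise and side information.

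## II. Problem setup and definitions

Fix $a\ne0$ and $X[0]=x_0\ne0$. Let $\widetilde{\mathcal S}_a$ denote system (1) with standard Gaussian $V[n]$ and $W[n]$, all gains and noises being independent. Let $\mathcal S_a$ denote the same system with $V=W=0$, and let $\mathcal S=\mathcal S_1$. A strategy chooses each $U[n]$ as a Borel function of $Y[0],\dots,Y[n]$. We write $\log$ for the base-two logarithm.

For a random variable $Z$, possibly taking infinite values, set

$$
\|Z\|_\eta=(\mathbb E|Z|^\eta)^{1/\eta}\quad(\eta\in\mathbb R\setminus\{0\}),\qquad
\|Z\|_0=e^{\mathbb E\ln|Z|},\qquad
\|Z\|_\infty=\operatorname{ess\,sup}|Z| .
$$

We take $\mathbb E\ln|Z|=+\infty$ whenever $\mathbb E\ln^+|Z|=\infty$, and $0\cdot\infty=0$. Formula (2) now defines $\rho_\eta$ for all $\eta\in(-\infty,\infty]$. Taking $d=0$ shows that $\rho_\eta\le1$.

We use three standard properties of these means [12, Ch. VI].

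* **(M1)** $\|Z\|_\eta$ is homogeneous in $Z$ and nondecreasing in both $|Z|$ and $\eta$. For $\eta\ge0$ it is multiplicative over independent factors whose means are finite.
* **(M2)** $\|Z\|_\eta\to\|Z\|_\infty$ as $\eta\uparrow\infty$. Also $\|Z\|_\eta\to\|Z\|_0$ as $\eta\downarrow0$ if $\mathbb E|Z|^\epsilon<\infty$ for some $\epsilon>0$, and as $\eta\uparrow0$ if $\mathbb E|Z|^{-\epsilon}<\infty$ for some $\epsilon>0$.
* **(M3)** If $\Theta,\Theta'$ are independent and $g(\theta)=\|f(\theta,\Theta')\|_\eta$, then $\|f(\Theta,\Theta')\|_\eta\ge\|g(\Theta)\|_\eta$.

For the limits at zero in (M2), note that $\ln\|Z\|_\eta$ lies between $\mathbb E\ln|Z|$ and $\mathbb E(|Z|^\eta-1)/\eta$. The latter tends to the former by monotone convergence. Property (M3) is Fubini's theorem. It is an equality except possibly when $\eta=0$ and the left side is infinite.

**Definition II.1.** For $\eta\in[0,\infty]$, a system is *$\eta$-stabilizable* if some strategy gives $\limsup_n\|X[n]\|_\eta<\infty$.

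**Definition II.2.** For $\eta\in[0,\infty]$, the *control capacity* of $\mathcal S$ is

$$
C_\eta=\liminf_{n\to\infty}\ \sup_{U}\ -\frac1n\log\Big\|\frac{X[n]}{x_0}\Big\|_\eta . \tag{3}
$$

For $0<\eta<\infty$ these are the $\eta$-th moment notions of [1]. The order $\eta=0$ gives logarithmic stability and the "Shannon" capacity $C_{\rm sh}$. The order $\eta=\infty$ gives zero-error stability and $C_{\rm ze}$, since a bound holds with probability one exactly when it holds for the essential supremum. We write suprema where [1] writes maxima; Remark IV.1 discusses attainment.

## III. $\eta$-th moment control capacity

This section treats all orders together, including $0$ and $\infty$. It makes no assumption on the law of $B$.

**Theorem III.1.** *For every $\eta\in[0,\infty]$,*

$$
C_\eta=-\log\rho_\eta=\sup_{d\in\mathbb R}\ -\log\|1+dB\|_\eta , \tag{4}
$$

*and $\mathcal S_a$ is $\eta$-stabilizable if and only if $C_\eta\ge\log|a|$.*

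The converse rests on the following lemma. We include negative orders and additive noise for later use.

**Lemma III.2.** *There is a constant $c>0$ such that, for every strategy, every $\eta\in[-\frac12,\infty]$ and every $n\ge1$,*

$$
\|X[n]\|_\eta\ \ge\ c\,(|a|\rho_\eta)^n . \tag{5}
$$

*One may take $c=|x_0|$ for $\mathcal S_a$ and $c=(1+4|a|)^{-2}$ for $\widetilde{\mathcal S}_a$.*

*Proof.* For all real $x$ and $u$,

$$
\|x+uB\|_\eta\ \ge\ \rho_\eta|x| . \tag{6}
$$

This is trivial for $x=0$, and otherwise it is (2) with $d=u/x$. Fix $n$ and define

$$
S_0=x_0+\sum_{k<n}a^{-k-1}W[k],\qquad S_{k+1}=S_k+a^{-k}U[k]\,B[k].
$$

Unrolling (1) gives $X[n]=a^nS_n$. The pair $(S_k,U[k])$ is a function of the noises and of $B[0],\dots,B[k-1]$, so it is independent of $B[k]$. By (M3) and (6), $\|S_{k+1}\|_\eta\ge\rho_\eta\|S_k\|_\eta$. Hence

$$
\|X[n]\|_\eta\ge(|a|\rho_\eta)^n\,\|S_0\|_\eta .
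$$

Without noise, $S_0=x_0$. With noise, $S_0$ is Gaussian with variance at least $a^{-2}$, so its density is at most $|a|$. Then $\mathbb E|S_0|^{-1/2}\le1+|a|\int_{-1}^1|y|^{-1/2}dy=1+4|a|$, and $\|S_0\|_\eta\ge\|S_0\|_{-1/2}\ge(1+4|a|)^{-2}$. ∎

*Proof of Theorem III.1.* **Achievability:** If each $\|1+d_kB\|_\eta$ is finite, the strategy $U[k]=d_kX[k]$ gives

$$
\|X[n]\|_\eta=|x_0|\prod_{k<n}|a|\,\|1+d_kB\|_\eta . \tag{7}
$$

Taking $a=1$ and constant $d_k$ shows that $C_\eta\ge-\log\rho_\eta$. If $|a|\rho_\eta\le1$, choose $d_k$ so that the $k$-th factor in (7) is at most $1+2^{-k}$. Then $\|X[n]\|_\eta\le e^2|x_0|$ for all $n$.

**Converse:** With $a=1$, (5) gives $C_\eta\le-\log\rho_\eta$. If $|a|\rho_\eta>1$, it gives $\|X[n]\|_\eta\to\infty$ under every strategy. ∎

The threshold theorems of [1] also allow gains with different laws. The same proof covers them.

**Corollary III.3.** *Let the $B[k]$ be independent. Fix $\eta\in[0,\infty]$, let $\rho_{\eta,k}$ be the quantity (2) for $B[k]$, and put $P_n=\prod_{k<n}\rho_{\eta,k}$. Then $C_\eta=\liminf_n-\frac1n\log P_n$. If the suprema in (3) are attained, as the definitions in [1] presuppose, then $\mathcal S_a$ is $\eta$-stabilizable if and only if $\sup_n|a|^nP_n<\infty$. In particular, $C_\eta>\log|a|$ is sufficient and $C_\eta\ge\log|a|$ is necessary.*

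*Proof.* The proofs of (5) and (7) give $\inf_U\|X[n]\|_\eta=|x_0||a|^nP_n$. This yields the formula and necessity.

If every $\rho_{\eta,k}$ is positive, choose $d_k$ within a factor $1+2^{-k}$ of optimal. Then $\|X[n]\|_\eta\le e^2|x_0||a|^nP_n$ for all $n$. If instead some $P_n=0$, take an optimal strategy for $\mathcal S$ at horizon $n$ and multiply its $k$-th control by $a^k$. This makes $\|X[n]\|_\eta=0$ in $\mathcal S_a$, and the mean stays zero if no further control is applied. ∎

**Remark III.1.** In this notation, [1] defines $C_{\rm ze}$ as the largest $C$ with $P_n\le2^{-nC}$ for all large $n$, where $\eta=\infty$. When that largest value exists, $C_{\rm ze}\ge\log|a|$ gives $|a|^nP_n\le1$ for large $n$. So the corollary includes the boundary case of [1, Thm. IV.1].

## IV. "Shannon" and zero-error control capacity

We return to i.i.d. gains. The first theorem identifies the two extreme capacities as limits.

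**Theorem IV.1.** *$C_\eta\to C_\infty$ as $\eta\to\infty$. If $\mathbb E|B|^\epsilon<\infty$ for some $\epsilon>0$, then $C_\eta\to C_0$ as $\eta\downarrow0$.*

The second theorem uses the following condition, which allows an atom at zero.

> **(D)** On $\mathbb R\setminus\{0\}$ the law of $B$ has a density $p$, and $|b|\,p(b)\le K$ for some $K<\infty$.

The hypothesis $p(b)\le\gamma\min(1,\xi/|b|)$ of [1, Thm. III.8] implies (D) with $K=\gamma\xi$.

**Theorem IV.2 (strong converse).** *If $C_0>\log|a|$, some strategy drives the state of $\mathcal S_a$ to zero almost surely, and so keeps it tight. If (D) holds and $C_0<\log|a|$, there are $s>0$ and $\lambda>1$ such that, for both $\mathcal S_a$ and $\widetilde{\mathcal S}_a$ and every strategy,*

$$
\mathbb P\big(|X[n]|\le M\big)\le\Big(\frac{M}{c\lambda^n}\Big)^{s}\qquad(M>0,\ n\ge1), \tag{8}
$$

*where $c$ is as in Lemma III.2. In particular, $|X[n]|\to\infty$ almost surely.*

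Both theorems come from continuity in the order.

**Lemma IV.3.**

1. *If $\mathbb E|B|^\epsilon<\infty$ for some $\epsilon>0$, then $\rho_\eta\to\rho_0$ as $\eta\downarrow0$.*
2. *$\rho_\eta\to\rho_\infty$ as $\eta\uparrow\infty$.*
3. *If (D) holds, then $\rho_\eta\to\rho_0$ as $\eta\uparrow0$.*

*Proof.* Part 1 follows from (M1) and (M2) by exchanging two infima:

$$
\lim_{\eta\downarrow0}\rho_\eta=\inf_{\eta>0}\inf_d\|1+dB\|_\eta=\inf_d\inf_{\eta>0}\|1+dB\|_\eta=\rho_0 .
$$

For the other parts, let $Z_d=|1+dB|$ with $d$ in the compact interval $[-\infty,\infty]$. For each value of $B$, the map $d\mapsto Z_d\in[0,\infty]$ is continuous, and $Z_{\pm\infty}\ge1$.

We first check that $d\mapsto\|Z_d\|_\eta$ is lower semicontinuous. For $0<\eta<\infty$ this is Fatou's lemma. For $-\frac12<\eta<0$ we use (D). If $0<t\le\frac12$ and $0<|d|<\infty$, the event $Z_d\le t$ confines $B$ to one side of zero, with $(1-t)/|d|\le|B|\le(1+t)/|d|$. Hence

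$$
\mathbb P(Z_d\le t)\le K\ln\frac{1+t}{1-t}\le4Kt .
$$

For $d=0,\pm\infty$ the event is empty. Therefore, for every $d$,

$$
\mathbb E Z_d^{-1/2}\le2+\int_2^\infty4Ky^{-2}\,dy=2+2K .
$$

So for $-\frac12<\eta<0$ the family $(Z_d^{\eta})_d$ is uniformly integrable, and $\mathbb EZ_d^\eta$ is continuous in $d$.

Now let $\theta=\infty$ in part 2 and $\theta=0$ in part 3, and fix $r<\rho_\theta$. For $\eta$ below and near $\theta$, the sets

$$
G_\eta=\{d\in[-\infty,\infty]:\|Z_d\|_\eta>r\}
$$

are open and increase with $\eta$. They contain $\pm\infty$ because $r<1$, and by (M2) they cover every real $d$. By compactness one of them is the whole interval. For that $\eta$ we have $r\le\rho_\eta\le\rho_\theta$. Since $\rho_\eta$ is nondecreasing, the limit follows. ∎

*Proof of Theorem IV.1.* Combine (4) with parts 1 and 2 of the lemma. ∎

*Proof of Theorem IV.2.* **Achievability:** By (4), some $d$ has $\mathbb E\ln|a(1+dB)|<0$. Under $U[k]=dX[k]$, the strong law of large numbers gives $\ln|X[n]|\to-\infty$ almost surely.

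**Converse:** Here $|a|\rho_0>1$. Part 3 of the lemma gives $s\in(0,\frac12)$ with $\lambda:=|a|\rho_{-s}>1$. By Markov's inequality and (5) at order $-s$,

$$
\mathbb P\big(|X[n]|\le M\big)\le M^s\,\mathbb E|X[n]|^{-s}\le M^s(c\lambda^n)^{-s}.
$$

This is summable in $n$, so the Borel–Cantelli lemma gives $|X[n]|\to\infty$ almost surely. ∎

**Remark IV.1.** The supremum in (4) is a maximum for $\eta\in(0,\infty]$, and for $\eta=0$ under (D). In these cases $\|Z_d\|_\eta$ is lower semicontinuous on $[-\infty,\infty]$; at orders $0$ and $\infty$ it is an increasing limit of such functions. It therefore has a minimum, and $d=\pm\infty$ is never better than $d=0$.

For a general atomless law, the supremum at $\eta=0$ need not be attained. For example, let $B$ be uniform on $[j,j+e^{-4^j}]$ with probability $2^{-j}$, for $j\ge1$. Then $\mathbb E\ln|1+dB|$ is finite for each $d$, but at $d=-1/j$ it is at most $-2^j+\mathbb E\ln(1+B)$.

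**Remark IV.2.** The proof of the strong converse in [1] uses a bound on $\operatorname{Var}\ln|1+dB|$ that is uniform in $d$. That bound is derived from an extra second-moment assumption. It also fails when $0<\mathbb P(B=0)<1$: as $d\to\infty$, the logarithm stays at zero on $\{B=0\}$ and diverges elsewhere. The proof above covers this case and needs no moment assumption on $B$.

## V. Computing control capacity

The closed forms in [1] follow directly from (4).

*Zero-error capacity.* Suppose $B$ has finite essential infimum $b_1$ and essential supremum $b_2$. Put $m=(b_1+b_2)/2$ and $w=(b_2-b_1)/2$. Then

$$
\|1+dB\|_\infty=|1+dm|+|d|w,\qquad\text{while}\qquad|1+dm|+|dm|\ge1 .
$$

If $w\ge|m|$, the minimum over $d$ is therefore $1$, attained at $d=0$. If $w<|m|$, it is $w/|m|$, attained at $d=-1/m$. Thus

$$
C_\infty=\log\frac{|b_2+b_1|}{b_2-b_1}\quad\text{if }0\notin[b_1,b_2],\qquad C_\infty=0\quad\text{otherwise},
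$$

in agreement with [1, Lemma IV.3]. If $B$ is unbounded, only $d=0$ gives a finite mean, so $C_\infty=0$.

*Second-moment capacity.* If $B$ has mean $\mu$ and variance $\sigma^2>0$, minimizing $1+2d\mu+d^2(\mu^2+\sigma^2)$ gives $C_2=\frac12\log(1+\mu^2/\sigma^2)$.

*Atoms.* If $B$ has an atom at $b\ne0$, the choice $d=-1/b$ gives $C_0=\infty$. Here we need $\mathbb E\ln^+|B|<\infty$, so that the expected logarithm is not of the form $\infty-\infty$.

## VI. Additive system noise

**Theorem VI.1.** *Let $0<\eta<\infty$. The system $\widetilde{\mathcal S}_a$ is $\eta$-stabilizable if $C_\eta>\log|a|$, and only if $C_\eta\ge\log|a|$. The same holds for $\eta=0$, where for sufficiency we assume $\mathbb E|B|^\epsilon<\infty$ for some $\epsilon>0$.*

*Proof.* **Achievability:** For $\eta>0$, take any $d$ with $\kappa:=|a|\,\|1+dB\|_\eta<1$, and use $U[n]=dY[n]$. Then

$$
X[n+1]=a(1+dB[n])X[n]+adB[n]V[n]+W[n].
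$$

With $q=\min(\eta,1)$, the functional $\|\cdot\|_\eta^q$ is subadditive. In particular $\|dB\|_\eta<\infty$, and independence gives

$$
\|X[n+1]\|_\eta^q\le\kappa^q\|X[n]\|_\eta^q+\|adB\|_\eta^q\,\|V[n]\|_\eta^q+\|W[n]\|_\eta^q .
$$

Since $\kappa<1$, the sequence $\|X[n]\|_\eta$ is bounded. For order zero, Theorem IV.1 supplies $\eta>0$ with $C_\eta>\log|a|$, and $\|X[n]\|_0\le\|X[n]\|_\eta$.

**Converse:** If $C_\eta<\log|a|$, then (5) gives $\|X[n]\|_\eta\to\infty$. ∎

**Remark VI.1.** For $\eta>0$, the achievability argument uses only that $X[0]$, $V[n]$ and $W[n]$ are independent of the gains and have uniformly bounded means of order $\eta$. It therefore covers the random initial state and general noise of [1, Thm. VII.1], as well as bounded noise at $\eta=\infty$. As in [1], we do not decide the noisy case $C_\eta=\log|a|$.

## VII. Control capacity with side information

Let $(B[n],T[n])$ be i.i.d. copies of $(B,T)$, and allow $U[n]$ to depend also on $T[0],\dots,T[n]$. Define $C_\eta(T)$ by (3), with this larger class of strategies.

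**Theorem VII.1.** *For $\eta\in[0,\infty]$, the system $\mathcal S_a$ is $\eta$-stabilizable with side information if and only if $C_\eta(T)\ge\log|a|$. Moreover,*

$$
C_0(T)=\mathbb E\Big[\sup_d\mathbb E\big[-\log|1+dB|\ \big|\ T\big]\Big],
$$

*and for $0<\eta<\infty$,*

$$
C_\eta(T)=-\frac1\eta\log\mathbb E\Big[\inf_d\mathbb E\big[\,|1+dB|^\eta\ \big|\ T\big]\Big].
$$

*Proof.* Redefine $\rho_\eta$ as the infimum of $\|1+d(T)B\|_\eta$ over measurable functions $d(\cdot)$. Then (6) holds with $u(T)$ in place of $u$. The proof of Lemma III.2 goes through with $\Theta'=(B[k],T[k])$ in (M3), and (7) holds for $U[k]=d_k(T[k])X[k]$. This gives $C_\eta(T)=-\log\rho_\eta$ and the threshold.

It remains to move the infimum inside the expectation. Let $\ell(z)=z^\eta$, or $\ell(z)=\ln z$ if $\eta=0$. Using a regular conditional law of $B$, put

$$
\phi(t,d)=\mathbb E[\ell(|1+dB|)\mid T=t],\qquad h(t)=\mathbb E[\ell(1+|B|)\mid T=t].
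$$

If $h(t)=\infty$, then $\phi(t,d)=\infty$ for all $d\ne0$. Otherwise $\phi(t,\cdot)$ is upper semicontinuous by Fatou's lemma. In either case its infimum may be taken over the rationals $r_1=0,r_2,\dots$, and so is measurable in $t$.

Conditioning on $T$ gives $\mathbb E\,\ell(|1+d(T)B|)\ge\mathbb E\inf_d\phi(T,d)$ for every $d(\cdot)$. For the reverse inequality, let $d_j(t)$ be the first minimizer of $\phi(t,\cdot)$ among $r_1,\dots,r_j$ if $h(t)\le j$, and let $d_j(t)=0$ otherwise. Then $\ell(|1+d_j(T)B|)$ has an integrable positive part, and

$$
\ell(1)\ge\phi(T,d_j(T))\downarrow\inf_d\phi(T,d).
$$

Monotone convergence completes the proof. ∎
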